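\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{assumption}[theorem]{{\sc Assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

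\begin{document}
\title[Normal approximation from a spectral gap]{Normal approximation from a spectral gap: exchangeable pairs for interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for interacting spin systems, the Poincar\'e inequality of the Glauber dynamics implies a second order Poincar\'e inequality. Consider a Markov random field of bounded degree, or a Gibbs measure with summable interaction, on $n$ sites and with relaxation time $\tau$. Then every standardized functional is within Wasserstein distance $40\eta^{c/\sqrt\tau}$ of the normal law, where $\eta$ is the product of the norms of its discrete gradient and Hessian. The exponent is optimal up to the value of $c$. In particular, additive statistics obey a central limit theorem as soon as $\tau=o(\log^2n)$, and this is false for $\tau\le\epsilon\log^2n$. No decay of correlations, contraction, monotonicity or zero-free region is assumed. The proof constructs a local approximate solution to Stein's problem of representing a functional by an antisymmetric function of an exchangeable pair. As applications we obtain central limit theorems beyond the uniqueness threshold and a multivariate local limit theorem, which covers random colourings with $q\ge11\Delta/6$ colours.
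\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Stein's method of exchangeable pairs \cite{St86} shows that a random variable $W$ is close to normal by comparing it with a slightly perturbed copy $W'$. In its classical form it needs $\E[W'-W\,|\,W]$ to be a multiple of $W$, at least approximately \cite{RR97}. D\"obler \cite{Do20} removed this restriction. He associates a Markov generator $L$ with an exchangeable pair $(X,X')$ on an arbitrary space. If $L$ has a spectral gap, he bounds the distance of $F(X)$ to normality in terms of the carr\'e du champ $\Gamma(F,-L^{-1}F)$ and the increments of $F$ and $L^{-1}F$.

The only hypothesis of this bound is a spectral gap, but using it requires control of $L^{-1}F$. In all examples of \cite{Do20} the operator $L$ is diagonalized explicitly. For interacting systems spectral gaps are now known in great generality, whereas $L^{-1}$ is out of reach. This raises the question whether the gap \emph{by itself} forces Gaussian fluctuations. We show that it does, and we determine how small the gap is allowed to be.

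Let $V$ be a set of $n$ sites and let $\mu$ be a probability measure on a product $E=\prod_{v\in V}S_v$ of Borel spaces. We have two classes of measures in mind.
\begin{enumerate}
\item[(M)] \emph{Markov random fields of degree at most $D$.} Here $V$ is the vertex set of a graph with degrees at most $D$. With respect to a product of $\sigma$-finite measures, $\mu$ has a density proportional to $\prod_Cw_C(x_C)$, where $C$ runs through the cliques and $w_C\ge0$. Hard constraints are allowed.
\item[(G)] \emph{Gibbs measures of total interaction at most $D$.} With respect to a product probability measure, $\mu$ has a density proportional to $\exp\sum_{A\subseteq V}\Phi_A(x_A)$, where $\sum_{A\ni v}\abs A^2\norm{\Phi_A}_\infty\le D$ for all $v$. This includes long-range and mean-field models and exponential random graphs. The number $D$ need not be small.
\end{enumerate}
Let $Q_v$ be the conditional expectation given all coordinates other than $v$, and put $D_v=\Id-Q_v$. Our hypothesis is the Poincar\'e inequality
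\begin{equation}\label{PI}
\Var_\mu(f)\le\tau\sum_{v\in V}\norm{D_vf}_2^2,\qquad f\in L^2(\mu),
\end{equation}
with some $\tau\ge1$. It says that the Glauber dynamics, with every site updated at rate one, has relaxation time at most $\tau$.

For $x,y\in E$ let $x^u$, $x^v$, $x^{uv}$ arise from $x$ by taking the indicated coordinates from $y$. For a bounded measurable $F$ and $u\ne v$ put
\[
\delta_v(F)=\sup_{x,y}\abs{F(x)-F(x^v)},\qquad
\delta_{uv}(F)=\sup_{x,y}\abs{F(x)-F(x^u)-F(x^v)+F(x^{uv})},
\]
and $\delta_{vv}(F)=\delta_v(F)$. These numbers form a vector $\nabla F$ and a symmetric matrix $\nabla^2F$. With the Euclidean norm $\abs\cdot$ and the operator norm $\norm\cdot$ we define
\[
\eta(F)=\frac{\abs{\nabla F}\,\norm{\nabla^2F}}{\Var_\mu(F)} .
\]
Throughout, $\sigma^2=\Var_\mu(F)$ is assumed positive, $\tilde F=(F-\E F)/\sigma$, and $Z$ is standard normal. The Wasserstein distance $d_\W(\tilde F,Z)$ is the supremum of $\abs{\E g(\tilde F)-\E g(Z)}$ over all $1$-Lipschitz $g$.

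\begin{theorem}\label{main}
Let $\mu$ belong to {\rm(M)} or {\rm(G)} and satisfy \eqref{PI}. Then, for every bounded measurable $F$,
\begin{equation}\label{mainbound}
d_\W(\tilde F,Z)\le40\,\eta(F)^{c/\sqrt\tau},
\end{equation}
where $c>0$ depends only on $D$. Conversely, for every $\tau\ge48$ there are Markov random fields of degree $3$ that satisfy \eqref{PI}, and functionals with $\eta(F)$ arbitrarily small, such that
\[
d_\W(\tilde F,Z)\ge\tfrac1{70}\,\eta(F)^{120/\sqrt\tau}.
\]
\end{theorem}

The Kolmogorov distance to $Z$ is at most $\sqrt{d_\W}$, so it obeys a bound of the same form. For additive statistics the theorem gives a sharp threshold.

\begin{cor}\label{threshold}
Fix $D$ and $\epsilon>0$. Let $\mu_n$ be measures on $n$ sites that belong to {\rm(M)} or {\rm(G)} and satisfy \eqref{PI} with $\tau_n$. Let $F_n=\sum_{A\subseteq V}f_A(x_A)$, where $\sum_{A\ni v}\abs A\,\norm{f_A}_\infty\le1$ for all $v$, and suppose that $\Var(F_n)\ge n^{1/2+\epsilon}$. If
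\[
\tau_n=o(\log^2n),
\]
then $\tilde F_n$ converges in distribution to $Z$. For every $\epsilon'>0$ the statement becomes false if this condition is replaced by $\tau_n\le\epsilon'\log^2n$.
\end{cor}

For finite spin spaces it follows that mixing of the Glauber dynamics in $O(n\log n)$ steps always implies the central limit theorem, see Subsection~\ref{ssmix}.

The idea of the proof is to avoid $L^{-1}$. The natural substitute is the semigroup run for a time of order $\tau$. In that time a perturbation may reach $e^{C\tau}$ sites, so this approach stops at $\tau\approx\log n$. We use instead a deterministic sweep through all sites, whose gap is still of order $1/\tau$, and we invert it by a Chebyshev polynomial. This takes only about $\sqrt\tau$ sweeps.

\subsection{Links to the existing literature}
Second order Poincar\'e inequalities go back to Chatterjee \cite{Ch09}. They are available for Gaussian and Poisson inputs \cite{NPR09,LPS16}, and there are counterparts for product measures \cite{Ch08,Do24}. There the exponent in \eqref{mainbound} is $1$, because derivatives satisfy an exact commutation relation with the semigroup. Theorem~\ref{main} shows what survives without independence.

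Central limit theorems for Gibbs measures are usually derived from one of three inputs. The first is spatial mixing or positive association on $\Z^d$ \cite{Bo82,Ku82,Ne80}. On $\Z^d$ a uniform spectral gap is known to imply decay of correlations \cite{Ma99}, so for bounded $\tau$ the qualitative statement is classical there. On graphs of exponential growth the resulting decay is in general not summable. The second input is a zero-free region for the partition function \cite{MS19,JPSS22}, which in \cite{LWYY25} is obtained from a complex extension of a Markov chain argument. The third is Stein's method combined with features of the model, such as contraction or mean-field structure \cite{RR19,DM23,FLSZ24}. Where they apply, these methods often give better rates than \eqref{mainbound}. We are not aware of an earlier result that deduces normal approximation from \eqref{PI} alone on general graphs, or that identifies the threshold $\log^2n$.

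Several of our tools are borrowed. The comparison of a sweep with random updates is the detectability lemma of quantum complexity theory \cite{AALV09}. We follow the proof in \cite{AAV16} and adapt it to projections that commute only approximately. Gosset and Huang \cite{GH16} combined that lemma with Chebyshev polynomials to bound the correlation length by the inverse square root of the gap, and \cite{MSW25} applied their bound to Glauber dynamics. Stein's method for sums of conditionally centred terms appears in \cite{CJ98}, and antisymmetric functions are built from a Markov chain in \cite{Ch05}. Our lower bound is a broadcast process near the Kesten--Stigum threshold, modelled on the Ising analogues in \cite{BKMP05,DLP10}.

\subsection{Structure of the paper}
Section~\ref{setup} contains the abstract setting, the local solution to Stein's problem and a bound for functionals of finite range. Section~\ref{spaces} treats spin systems and states the two halves of Theorem~\ref{main} in more precise form. Applications follow in Section~\ref{apps}. The proofs are collected in Section~\ref{proofs}.

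\section{Setup and main abstract results}\label{setup}

\subsection{Basic setup and assumptions}
In this section $(E,\mathcal E,\mu)$ is any probability space and $(\G_v)_{v\in V}$ is a family of $n$ sub-$\sigma$-fields. We write $Q_v$ for the conditional expectation given $\G_v$, and $D_v=\Id-Q_v$. Let $X$ have law $\mu$ and let $\alpha$ be independent of $X$ and uniform on $V$. Given $\alpha=v$, let $X'$ be a conditionally independent copy of $X$ given $\G_v$. Whenever this construction is possible, $(X,X')$ is an exchangeable pair with generator $L=-\frac1n\sum_vD_v$. Inequality \eqref{PI} is then the spectral gap assumption of \cite{Do20}, with Poincar\'e constant at most $n\tau$.

Let $Q_{uv}$ be the orthogonal projection in $L^2(\mu)$ onto the intersection of the ranges of $Q_u$ and $Q_v$. It equals $Q_uQ_v$ exactly when $Q_u$ and $Q_v$ commute.

\begin{assumption}\label{A1}
Inequality \eqref{PI} holds with some $\tau\ge1$. Moreover, there are an integer $\Delta\ge2$ and a symmetric nonnegative matrix $J$, with zero diagonal and row sums at most $\Delta$, such that
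\[
\norm{Q_uQ_v-Q_{uv}}_{L^2\to L^2}\le J_{uv},\qquad u\ne v .
\]
\end{assumption}

We speak of the \emph{graph case} if $J$ is the adjacency matrix of a graph on $V$. The last condition then just says that non-adjacent updates commute.

\begin{remark}
Little is lost by considering only conditional expectations. Let $K_v$ be any reversible Markov operator that fixes the $\G_v$-measurable functions. Then $\langle f,(\Id-K_v)f\rangle\le2\norm{D_vf}_2^2$. Hence a spectral gap for $\frac1n\sum_vK_v$ implies \eqref{PI}. Block updates and exchange dynamics also fit the graph case.
\end{remark}

Partition $V$ into $2\Delta$ possibly empty \emph{layers} so as to minimize the total weight $J_{uv}$ of the pairs lying in a common layer. Moving a single index cannot lower this weight. Hence
\begin{equation}\label{layer}
\sum_{u\text{ in the layer of }v}J_{uv}\le\tfrac12,\qquad v\in V .
\end{equation}
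In the graph case the layers are therefore independent sets. List $V$ as $v_1,\dots,v_n$, one layer after another, and put
\[
S=Q_{v_n}\cdots Q_{v_1},\qquad P=S^*S,\qquad\lambda=\frac1{1+\tau\Delta^2}.
\]
Let $w_1,w_2,\dots$ be the sequence obtained by repeating $v_1,\dots,v_n,v_n,\dots,v_1$. Put $W_0=\Id$ and $W_j=Q_{w_j}\cdots Q_{w_1}$, so that $W_{2ni}=P^i$. A \emph{block} is a product of operators $Q_v$ with distinct indices from a single layer. For $j\le2nk$ the operator $W_j$ is a product of at most $4\Delta k$ blocks.

\subsection{A local solution to a problem of Stein}
Stein \cite{St86} asked when a centred $F$ is the conditional expectation, given $X$, of an antisymmetric function of $(X,X')$. A spectral gap is sufficient \cite{Do20}, but the solution involves $L^{-1}F$. The next result gives an approximate solution that is built from few sweeps.

\begin{prop}\label{local}
Let Assumption~\ref{A1} hold, let $F\in L^2(\mu)$ be centred and let $k\ge1$ be an integer. Then $F=\sum_{v\in V}G_v+R$, where
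\begin{equation}\label{Gform}
G_v=D_v\sum_{0\le j<2nk}c_{v,j}W_jF,\qquad\sum_j\abs{c_{v,j}}\le2\cdot16^k,
\end{equation}
and
\begin{equation}\label{Gbound}
\norm R_2\le2e^{-2k\sqrt\lambda}\sigma,\qquad\sum_v\norm{G_v}_2^2\le\frac{16\sigma^2}{\lambda}.
\end{equation}
If every $D_vF$ is bounded, then, with $\Theta=\sum_vG_v\,D_vF$,
\begin{equation}\label{stein}
d_\W(\tilde F,Z)\le6e^{-2k\sqrt\lambda}+\frac{\sqrt{\Var_\mu(\Theta)}}{\sigma^2}+\frac1{\sigma^3}\sum_v\E\bigl[\abs{G_v}(D_vF)^2\bigr].
\end{equation}
\end{prop}

Since $Q_vG_v=0$, we have $\sum_vG_v(X)=\E[n(G_\alpha(X)-G_\alpha(X'))\,|\,X]$, which is a representation of the kind Stein asked for. The variable $\Theta$ takes the place of $\Gamma(F,-L^{-1}F)$.

\subsection{Normal approximation for functionals of finite range}
Consider the graph case. Let $B(v,\rho)$ be the closed ball in the graph distance and let $\Vol(\rho)=\max_v\abs{B(v,\rho)}$. We say that $F$ has \emph{range} $r\ge1$ if $D_uD_vF=0$ whenever $\dist(u,v)>r$. For a Markov random field, any sum of functions that each depend on a set of sites of diameter at most $r$ has range $r$. For such functionals there is a bound that does not involve $n$ and that reflects the growth of the graph.

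\begin{theorem}\label{finrange}
Let Assumption~\ref{A1} hold in the graph case. Let $F\in L^2(\mu)$ have range $r$ and satisfy $\norm{D_vF}_\infty\le b$ for all $v$. Then, for all $K\ge1$,
\begin{equation}\label{fr1}
d_\W(\tilde F,Z)\le6e^{-2K}+13\Delta\,\frac b\sigma\,\sqrt{\tau\,\Vol\bigl(2r+45\Delta^2K\sqrt\tau\bigr)} .
\end{equation}
In particular, with $c=(45\Delta^2\log\Delta)^{-1}$ and $C$ depending only on $\Delta$ and $r$,
\begin{equation}\label{fr2}
d_\W(\tilde F,Z)\le C\,(b/\sigma)^{c/\sqrt\tau}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item If $\tau$, $\Delta$, $r$ and $b$ stay bounded, then $\sigma\to\infty$ already implies the central limit theorem.
\item Suppose that $\Vol(\rho)=O(\rho^d)$, as on $\Z^d$. Then \eqref{fr1} gives asymptotic normality as soon as $\tau^{1+d/2}=o(\sigma^2/b^2)$, so $\tau$ may grow polynomially. For bounded $\tau$ it gives the classical rate $b/\sigma$ up to a factor $\log^{d/2}(\sigma/b)$.
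\end{enumerate}
\end{remark}

\section{Spin systems}\label{spaces}

\subsection{A second order Poincar\'e inequality}
From now on $E=\prod_vS_v$, and $\G_v$ is generated by the coordinates other than $v$. We fix versions $\kappa_v(\cdot\,|\,x)$ of the conditional laws of $x_v$ that do not depend on $x_v$. Through them $Q_v$ acts pointwise on bounded functions. We write $\osc g=\sup g-\inf g$.

\begin{assumption}\label{A2}
Assumption~\ref{A1} holds. Moreover, there are symmetric nonnegative matrices $M_v$, $v\in V$, such that $\sum_vM_v$ has row sums at most $\Delta$ and the following is true. For all $v$ and all bounded measurable $g$ on $S_v$, the function $\bar g(x)=\int g\,d\kappa_v(\cdot\,|\,x)$ satisfies
\[
\delta_u(\bar g)\le J_{uv}\osc g,\qquad\delta_{uw}(\bar g)\le M_v(u,w)\osc g
\]
for distinct $u,v,w$.
\end{assumption}

Thus $J$ dominates the Dobrushin matrix. Its row sums have to be bounded, but not by one.

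\begin{prop}\label{classes}
Every measure in {\rm(M)} or {\rm(G)} that satisfies \eqref{PI} satisfies Assumption~\ref{A2}, with $\Delta$ depending only on $D$. In class {\rm(M)}, non-adjacent updates commute.
\end{prop}

\begin{theorem}\label{sopi}
Under Assumption~\ref{A2}, the bound \eqref{mainbound} holds for all bounded measurable $F$, with $c>0$ depending only on $\Delta$.
\end{theorem}

\subsection{Optimality}
\begin{theorem}\label{optimal}
There is an absolute constant $h_0$ with the following property. Let $h\ge h_0$ be an integer and let $2\le\ell\le h$. On the complete binary tree of height $h$ there is a Markov random field with real spins that satisfies \eqref{PI} with $\tau=12\ell^2$, and there is a functional $F=\sum_vf_v(x_v)$ with $\norm{f_v}_\infty\le h$, such that
\[
\sigma\ge2^{h/2}-1,\qquad\eta(F)\le2^{-h/4},\qquad d_\W(\tilde F,Z)\ge\tfrac1{70}e^{-6h/\ell}.
\]
\end{theorem}

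The first half of Theorem~\ref{main} follows from Proposition~\ref{classes} and Theorem~\ref{sopi}. For the second half, take $\ell=\sqrt{\tau/12}$ and $h$ large in Theorem~\ref{optimal}, and note that $e^{-6h/\ell}\ge(2^{-h/4})^{120/\sqrt\tau}$.

\begin{remark}
\begin{enumerate}[(a)]
\item Some hypothesis on the interaction is needed. Tilt the uniform law on $\{-1,1\}^n$ by a continuous function of $n^{-1/2}\sum_vx_v$ that is non-constant, bounded and bounded away from zero. Then $\tau$ stays bounded and $\eta(\sum_vx_v)\to0$, but the limit law of the standardized sum is not normal in general.
\item We have not optimized $c$. The example in Theorem~\ref{optimal} has real spins, and we do not know whether $\log^2n$ is also the exact threshold for a fixed finite spin space. Interactions that are only square summable, as in the Sherrington--Kirkpatrick model, are not covered.
\end{enumerate}
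\end{remark}

\section{Applications}\label{apps}

\subsection{Rapid mixing implies the central limit theorem}\label{ssmix}
Suppose that the spin spaces are finite, and let $t_{\rm mix}$ be the total variation $\frac14$-mixing time of the discrete time Glauber dynamics. By \cite[Theorem 12.5]{LP17} its relaxation time is at most $1+t_{\rm mix}/\log2$. Hence \eqref{PI} holds with $\tau=1+t_{\rm mix}/(n\log2)$. The central limit theorem of Corollary~\ref{threshold} therefore holds whenever
\[
t_{\rm mix}=o(n\log^2n).
\]
This applies to all models of bounded degree for which optimal mixing has been proved, for instance those in \cite{CLV21,BCC22}. The sets $A$ in the corollary need not be related to the underlying graph. For example, non-degenerate $U$-statistics of the spins with bounded kernels are covered after rescaling.

\subsection{Ising models beyond uniqueness}
Let $\mu(x)$ be proportional to $\exp(\frac12\langle x,Ax\rangle+\langle a,x\rangle)$ on $\{-1,1\}^n$, with $A$ symmetric and an arbitrary field $a$. Suppose that the largest and smallest eigenvalues of $A$ differ by at most $1-\epsilon$. By \cite[Theorem 1]{EKZ22}, inequality \eqref{PI} then holds with $\tau=1/\epsilon$. So \eqref{mainbound} holds with an exponent that depends only on $\epsilon$ and $\max_u\sum_v\abs{A_{uv}}$.

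For the spin glass with couplings $\pm\beta$ on a random $\Delta$-regular graph, the spectral condition allows $\beta$ of order $\Delta^{-1/2}$, see \cite{EKZ22}. Uniqueness on the $\Delta$-regular tree holds only up to order $\Delta^{-1}$. By \eqref{fr2}, every statistic of finite range with bounded differences and diverging variance is asymptotically normal throughout the larger regime.

\subsection{Local limit theorems and equitable colourings}
Let $\mu$ be a Markov random field with spin space $\{1,\dots,q\}$ and degrees at most $\Delta$, where $\Delta\ge2$. Let $N_i$ be the number of sites with spin $i$. Let $\Sigma$ be the covariance matrix of $N=(N_1,\dots,N_{q-1})$, and let $\varphi_\Sigma$ be the centred normal density with covariance $\Sigma$.

\begin{theorem}\label{llt}
Suppose that \eqref{PI} holds and that $\langle t,\Sigma t\rangle\ge\kappa n\abs t^2$ for all $t$ and some $\kappa>0$. Then
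\[
\sup_{j\in\Z^{q-1}}\bigl|\mu(N=j)-\varphi_\Sigma(j-\E N)\bigr|\le C\,n^{-(q-1)/2-c},
\]
where $C,c>0$ depend only on $\Delta$, $q$, $\tau$ and $\kappa$.
\end{theorem}

A proper colouring is \emph{equitable} if the sizes of its colour classes differ by at most one.

\begin{cor}\label{colour}
Fix $\Delta\ge3$ and $q\ge11\Delta/6$. The conclusion of Theorem~\ref{llt} holds for the uniform proper $q$-colouring of every graph with $n$ vertices and degrees at most $\Delta$. For large $n$, such a colouring is equitable with probability of order $n^{-(q-1)/2}$.
\end{cor}

Consequently, Glauber dynamics followed by rejection samples an almost uniform equitable colouring in polynomial time. Results of this type were obtained for $q>2\Delta$ in \cite{KPP26}, by means of zero-free regions. Our proof works for every $q\ge\Delta+2$ and every class of graphs on which $\tau$ is bounded.

\section{Proofs}\label{proofs}

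\subsection{Proofs from Section~\ref{setup}}

\begin{lemma}\label{sweep}
Under Assumption~\ref{A1}, the operator $P$ is self-adjoint and fixes the constants. Its spectrum on the centred functions lies in $[0,1-\lambda]$.
\end{lemma}

\begin{proof}
Let $u\ne v$, and let $D_{uv}$ be the orthogonal projection onto the intersection of the ranges of $D_u$ and $D_v$. Two closed subspaces of a Hilbert space make the same Friedrichs angle as their orthogonal complements \cite{De95}. In our notation this says
\[
\norm{D_uD_v-D_{uv}}=\norm{Q_uQ_v-Q_{uv}}\le J_{uv}.
\]
We have $D_uQ_v=(D_u-D_{uv})-(D_uD_v-D_{uv})D_v$, and $D_u-D_{uv}$ is a projection onto a subspace of the range of $D_u$. Therefore
\begin{equation}\label{angle}
\norm{D_uQ_vf}_2\le\norm{D_uf}_2+J_{uv}\norm{D_vf}_2 .
\end{equation}
Put $f_j=W_jf$ and $e_{v_j}=\norm{D_{v_j}f_{j-1}}_2$ for $j\le n$. By Pythagoras, $\sum_ve_v^2=\norm f_2^2-\norm{Sf}_2^2$. If $u=v_i$, then $D_uf_i=0$. Applying \eqref{angle} to each later step gives $\norm{D_uSf}_2\le\sum_vJ_{uv}e_v$. Since $\norm J\le\Delta$, inequality \eqref{PI} yields, for centred $f$,
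\[
\norm{Sf}_2^2\le\tau\sum_u\norm{D_uSf}_2^2\le\tau\Delta^2\bigl(\norm f_2^2-\norm{Sf}_2^2\bigr).
\]
Thus $0\le\langle f,Pf\rangle=\norm{Sf}_2^2\le(1-\lambda)\norm f_2^2$.
\end{proof}

Let $T_k$ be the $k$-th Chebyshev polynomial and let $z(x)=2x/(1-\lambda)-1$. Define the polynomials
\[
p_k(x)=\frac{T_k(z(x))}{T_k(z(1))},\qquad s_k(x)=\frac{1-p_k(x)}{1-x}.
\]
We have $z(1)+\sqrt{z(1)^2-1}=(1+\sqrt\lambda)/(1-\sqrt\lambda)\ge e^{2\sqrt\lambda}$, and hence
\begin{equation}\label{cheb}
p_k(1)=1,\qquad\abs{p_k}\le\min\bigl(1,2e^{-2k\sqrt\lambda}\bigr)\quad\text{on }[0,1-\lambda].
\end{equation}
Since $\lambda\le\frac15$, the absolute values of the coefficients of $z$ add up to at most $\frac72$. By the recursion $T_{k+1}=2zT_k-T_{k-1}$, those of $p_k$ add up to at most $8^k$. If $p_k=\sum_ia_ix^i$, then $s_k=\sum_{i\ge1}a_i(1+x+\dots+x^{i-1})$. So $s_k$ has degree $k-1$, and the absolute values of its coefficients add up to at most $k8^k\le16^k$.

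\begin{proof}[Proof of Proposition~\ref{local}]
Put $U=s_k(P)F$ and $R=p_k(P)F$. By telescoping,
\[
F-R=(\Id-P)U=\sum_{j=1}^{2n}D_{w_j}W_{j-1}U .
\]
Let $G_v$ be the sum of the two terms with $w_j=v$. Since $W_{j-1}P^i=W_{2ni+j-1}$, this has the form \eqref{Gform}. The bound on $R$ follows from \eqref{cheb} and Lemma~\ref{sweep}. By Pythagoras,
\[
\sum_v\norm{G_v}_2^2\le2\sum_{j=1}^{2n}\norm{D_{w_j}W_{j-1}U}_2^2=2\langle U,(\Id-P^2)U\rangle\le4\langle U,(\Id-P)U\rangle .
\]
The right-hand side is at most $16\sigma^2/\lambda$, because $(1-x)s_k(x)^2\le4/\lambda$ on $[0,1-\lambda]$. This proves \eqref{Gbound}.

For \eqref{stein} we may assume $\sigma=1$. By \cite[Lemma 2.4]{CGS11} it suffices to bound $\abs{\E[\psi'(F)-F\psi(F)]}$ for $\psi$ with $\norm\psi_\infty\le2$, $\norm{\psi'}_\infty\le1$ and $\psi'$ Lipschitz with constant $2$. Since $Q_vG_v=0$, we have $\E[G_v\psi(Q_vF)]=0$. By Taylor's formula,
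\[
\abs{\psi(F)-\psi(Q_vF)-\psi'(F)D_vF}\le(D_vF)^2 .
\]
Multiplying by $G_v$ and summing, we obtain
\[
\bigl|\E[F\psi(F)]-\E[\Theta\psi'(F)]\bigr|\le2\norm R_2+\sum_v\E\bigl[\abs{G_v}(D_vF)^2\bigr].
\]
Finally, $\E\Theta=\sum_v\E[G_vF]=1-\E[RF]$, so that $\E\abs{1-\Theta}\le\sqrt{\Var_\mu(\Theta)}+\norm R_2$.
\end{proof}

We turn to the graph case, where the factors of a block commute. Say that $f$ is \emph{carried} by $A\subseteq V$ if $D_uf=0$ for all $u\notin A$. This is a measurability property, so it is preserved by products.

\begin{lemma}\label{graph}
Let Assumption~\ref{A1} hold in the graph case.
\begin{enumerate}[\rm(a)]
\item If $f$ has range $r$ and $\Pi$ is a block, then $\Pi f$ has range $r+2$.
\item If $f$ has range $r$, then $\sum_v\norm{D_vf}_2^2\le\Vol(r)\Var_\mu(f)$.
\item If each $t_v\in L^2(\mu)$ is carried by $B(v,\rho)$ and $k\ge\lambda^{-1/2}$ is an integer, then
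\[
\Var_\mu\Bigl(\sum_vt_v\Bigr)\le3\,\Vol(2\rho+4\Delta k)\sum_v\norm{t_v}_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\dist(u,v)>r+2$. Write $\Pi=\Pi'\Pi_u\Pi_v$, where $\Pi_u$ and $\Pi_v$ collect the factors with indices in $B(u,1)$ and $B(v,1)$. Then $\Pi'$ commutes with $D_u$ and $D_v$. Telescoping $\Id-\Pi_v$ gives $D_v\Pi_v=\sum_{w\in B(v,1)}R_wD_w$, where each $R_w$ is a polynomial in the projections indexed by $B(v,1)$. In the same way $D_u\Pi_u=\sum_{w'\in B(u,1)}R_{w'}D_{w'}$. The two balls are at distance greater than $r\ge1$, so operators belonging to different balls commute. Hence
\[
D_uD_v\Pi f=\Pi'\sum_{w',w}R_{w'}R_wD_{w'}D_wf=0 .
\]

(b) Let $e=\sum_v\norm{D_vf}_2^2$. We have $\langle D_uf,D_vf\rangle=\langle f,D_uD_vf\rangle=0$ for $\dist(u,v)>r$. Therefore $\norm{\sum_vD_vf}_2^2\le\Vol(r)e$, and
\[
e=\Bigl\langle f-\E f,\sum_vD_vf\Bigr\rangle\le\sqrt{\Var_\mu(f)\Vol(r)e}.
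\]

(c) Suppose that $f$ is carried by $B(v,\rho')$ and that $\Pi$ is a block. The factors of $\Pi$ with indices outside this ball can be deleted without changing $\Pi f$, and $\Pi f$ is carried by $B(v,\rho'+1)$. By induction, for $i\le k$ we have $P^it_v=W't_v$, where $W'$ is a product of projections indexed by $B(v,\rho+4\Delta k)$. If $\dist(u,v)>2\rho+4\Delta k$, each of these projections fixes $t_u$, so that $\langle t_u,P^it_v\rangle=\langle t_u,t_v\rangle$. As $p_k(1)=1$, the operator $Y=\Id-p_k(P)$ satisfies $\langle t_u,Yt_v\rangle=0$ for such $u$ and $v$.

By \eqref{cheb}, $Y$ annihilates the constants and its spectrum on the centred functions lies in $[\frac12,\frac32]$. With $t=\sum_vt_v$ we conclude that
\[
\Var_\mu(t)\le2\langle t,Yt\rangle\le3\sum_{\dist(u,v)\le2\rho+4\Delta k}\norm{t_u}_2\norm{t_v}_2 ,
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finrange}]
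We may assume that $F$ is centred. Apply Proposition~\ref{local} with $k=\lceil K\lambda^{-1/2}\rceil$, and put $m=4\Delta k$. Since $\lambda^{-1/2}\le1.12\,\Delta\sqrt\tau$, we have $m\le9\Delta^2K\sqrt\tau$. By \eqref{Gform} and Lemma~\ref{graph}(a), the product $G_v\,D_vF$ is carried by $B(v,r+2m)$. Lemma~\ref{graph}(c) and \eqref{Gbound} give
\[
\Var_\mu(\Theta)\le48\,\Vol(2r+5m)\,b^2\sigma^2/\lambda .
\]
By the Cauchy--Schwarz inequality, \eqref{Gbound} and Lemma~\ref{graph}(b),
\[
\sum_v\E\bigl[\abs{G_v}(D_vF)^2\bigr]\le4b\sigma^2\sqrt{\Vol(r)/\lambda}.
\]
Inserting both bounds into \eqref{stein} proves \eqref{fr1}.

We always have $d_\W(\tilde F,Z)\le2$. So for \eqref{fr2} we may assume $s=\sigma/b>1$. Put $K=c\log s/(2\sqrt\tau)$, so that $e^{-2K}=s^{-c/\sqrt\tau}$. If $K<1$, then $2\le15e^{-2K}$ and we are done. If $K\ge1$, then $\sqrt\tau\le\log s\le\sqrt s$. Since $\Vol(\rho)\le\Delta^{\rho+1}$, the second term in \eqref{fr1} is then at most $13\Delta^{r+3/2}s^{-1/4}$.
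\end{proof}

\subsection{Proofs from Section~\ref{spaces}}

\begin{proof}[Proof of Proposition~\ref{classes}]
In class (M), let $\kappa_v(\cdot\,|\,x)$ have density proportional to $\prod_{C\ni v}w_C$. Where this cannot be normalized, use a fixed probability measure. Then $\kappa_v$ depends only on the neighbours of $v$, and non-adjacent updates commute. Let $J$ be the adjacency matrix. Put $M_v(u,w)=2$ if $u$ and $w$ are neighbours of $v$, and $M_v(u,w)=0$ otherwise. Any integer $\Delta\ge\max(2,2D^2)$ will do.

In class (G), put
\[
J_{uv}=4\sum_{A\ni u,v}\norm{\Phi_A}_\infty,\qquad M_v(u,w)=J_{uv}J_{wv}+8\sum_{A\ni u,v,w}\norm{\Phi_A}_\infty
\]
for distinct indices, and let all other entries be zero. The relevant row sums are at most $4D$ and $16D^2+8D$.

Consider four configurations $x,x^u,x^w,x^{uw}$. Regard $\sum_A\Phi_A$ at each of them as a function of the spin at $v$. Interpolate these four functions bilinearly to obtain $U_{st}$, $s,t\in[0,1]$, and write $\langle\cdot\rangle$ for the corresponding Gibbs average on $S_v$. Then $\partial_s\langle g\rangle=\Cov(g,\partial_sU)$. Moreover, $\partial_s\partial_t\langle g\rangle$ is the sum of $\Cov(g,\partial_s\partial_tU)$ and the joint third central moment of $g$, $\partial_sU$ and $\partial_tU$. The oscillations of $\partial_sU$, $\partial_tU$ and $\partial_s\partial_tU$ are at most $J_{uv}$, $J_{wv}$ and $8\sum_{A\ni u,v,w}\norm{\Phi_A}_\infty$. A centred variable is bounded by its oscillation, so both inequalities in Assumption~\ref{A2} follow.

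It remains to bound $\norm{Q_uQ_v-Q_{uv}}$. Condition on all spins other than $x_u$ and $x_v$. The conditional density $p$ of $(x_u,x_v)$ satisfies
\[
p(y,z)p(y',z')\ge e^{-J_{uv}}p(y,z')p(y',z).
\]
Integrating over $y'$ and $z'$ shows that $p$ is at least $e^{-J_{uv}}$ times the product of its marginals. So $p$ is a mixture of this product, with weight $e^{-J_{uv}}$, and another law with the same marginals. The conditional maximal correlation of $x_u$ and $x_v$ is therefore at most $1-e^{-J_{uv}}$. It follows that $Q_{uv}$ is the conditional expectation given the remaining spins, and that $\norm{Q_uQ_v-Q_{uv}}\le1-e^{-J_{uv}}\le J_{uv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sopi}]
We may assume that $F$ is centred. Inequalities between vectors or matrices are meant entrywise.

\emph{Step 1: a single update.} Let $f$ be bounded and let $u,v,w$ be distinct. Label four configurations $x,x^u,x^w,x^{uw}$ by $00,10,01,11$. Let $f_{st}$ denote $f$ as a function of the spin at $v$, and let $\kappa_{st}$ be the corresponding conditional law. From $\kappa_{10}f_{10}-\kappa_{00}f_{00}=\kappa_{10}(f_{10}-f_{00})+(\kappa_{10}-\kappa_{00})f_{00}$ we get
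\begin{equation}\label{first}
\delta_u(Q_vf)\le\delta_u(f)+J_{uv}\delta_v(f).
\end{equation}
The mixed second difference of $\kappa_{st}f_{st}$ equals
\begin{multline*}
\kappa_{11}(f_{11}-f_{10}-f_{01}+f_{00})+(\kappa_{11}-\kappa_{10})(f_{10}-f_{00})\\
+(\kappa_{11}-\kappa_{01})(f_{01}-f_{00})+(\kappa_{11}-\kappa_{10}-\kappa_{01}+\kappa_{00})f_{00}.
\end{multline*}
Hence
\begin{equation}\label{second}
\delta_{uw}(Q_vf)\le\delta_{uw}(f)+J_{wv}\delta_{uv}(f)+J_{uv}\delta_{vw}(f)+M_v(u,w)\delta_v(f).
\end{equation}
Let $e_v$ be the $v$-th unit vector. Put $A_v=\Id+Je_ve_v^T$ and $N_v=M_v+\diag(Je_v)$. As $Q_vf$ does not depend on $x_v$, the bounds \eqref{first} and \eqref{second} imply
\begin{equation}\label{onestep}
\nabla Q_vf\le A_v\nabla f,\qquad\nabla^2Q_vf\le A_v(\nabla^2f)A_v^T+\delta_v(f)N_v .
\end{equation}
The symmetric matrix $N=\sum_vN_v$ has row sums at most $2\Delta$.

\emph{Step 2: a block.} Fix a layer, and let $J'$ be obtained from $J$ by setting to zero all rows and columns outside this layer. On expanding, we see that every product of matrices $A_v$ with distinct indices from the layer is bounded by
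\[
\bar A=\Id+J\sum_{i\ge0}(J')^i .
\]
By \eqref{layer}, the row and column sums of $\bar A$ are at most $a=1+2\Delta$. Now suppose that $\nabla f\le\beta$ and $\nabla^2f\le H$. Iterating \eqref{onestep} shows that every block $\Pi$ from the layer satisfies
\[
\nabla\Pi f\le\beta':=\bar A\beta,\qquad\nabla^2\Pi f\le H':=\bar A\bigl(H+\abs{\beta'}_\infty N\bigr)\bar A^T .
\]
Note that $\beta'\ge\beta$ and $H'\ge H$.

Start from $\beta=\nabla F$ and $H=\nabla^2F$, for which $\abs\beta_\infty\le\norm H$. Apply the last display to the $m=4\Delta k$ layers visited by $W_{2nk}$. We obtain $\bar\beta$ and $\bar H$ such that $\nabla W_jF\le\bar\beta$ and $\nabla^2W_jF\le\bar H$ for all $j\le2nk$. Since $1+2\Delta a\le a^2$, induction gives
\[
\abs{\bar\beta}\le a^m\abs{\nabla F},\qquad\abs{\bar\beta}_\infty\le a^m\norm{\nabla^2F},\qquad\norm{\bar H}\le a^{4m}\norm{\nabla^2F}.
\]

\emph{Step 3: the error terms.} For bounded $f$ we have $\norm{D_vf}_\infty\le\delta_v(f)$. Arguing as for \eqref{first}, we also have $\delta_u(D_vf)\le\delta_{uv}(f)+J_{uv}\delta_v(f)$, and this includes the case $u=v$. Put $\Lambda=2\cdot16^k$ and $\hat H=\bar H+J\diag(\bar\beta)$, so that $\norm{\hat H}\le a^{4m+1}\norm{\nabla^2F}$. By \eqref{Gform},
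\[
\norm{G_v}_\infty\le\Lambda\bar\beta_v,\qquad\delta_u(G_v)\le\Lambda\hat H_{uv},
\]
and $D_vF$ satisfies the same bounds without the factor $\Lambda$. Hence $\nabla\Theta\le2\Lambda\hat H\bar\beta$, and \eqref{PI} gives
\[
\sqrt{\Var_\mu(\Theta)}\le\sqrt\tau\,\abs{\nabla\Theta}\le2\sqrt\tau\,\Lambda a^{5m+1}\abs{\nabla F}\,\norm{\nabla^2F}.
\]
By \eqref{Gbound},
\[
\sum_v\E\bigl[\abs{G_v}(D_vF)^2\bigr]\le\abs{\nabla F}_\infty\sum_v\norm{G_v}_2\,\delta_v(F)\le4\sigma\lambda^{-1/2}\abs{\nabla F}\,\norm{\nabla^2F}.
\]

\emph{Step 4: the choice of $k$.} Write $\eta=\eta(F)$. If $k\ge\lambda^{-1/2}$, then also $k\ge\sqrt\tau$. So \eqref{stein} and Step 3 yield
\[
d_\W(\tilde F,Z)\le15e^{-2k\sqrt\lambda}+e^{C_1k}\eta
\]
with a constant $C_1\ge1$ that depends only on $\Delta$. For $0\le k<\lambda^{-1/2}$ this inequality is trivial, since the left-hand side is at most $2$. For the same reason we may assume $\eta<1$. Taking $k=\lfloor\log(1/\eta)/(2C_1)\rfloor$ gives
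\[
d_\W(\tilde F,Z)\le15e^{2\sqrt\lambda}\eta^{\sqrt\lambda/C_1}+\eta^{1/2}.
\]
As $(2\Delta\sqrt\tau)^{-1}\le\sqrt\lambda\le5^{-1/2}$, the theorem follows with $c=1/(2\Delta C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
\emph{The model.} Put $\rho=1-1/\ell$ and $\theta=\rho/\sqrt2$, and let
\[
u(y)=\tfrac17\bigl(\sin y-\tfrac12e^{3/2}\sin2y\bigr).
\]
The function $u$ is odd, $\abs u\le\frac12$ and $\E[Zu(Z)]=0$. Let $\xi$ have density $1+u$ with respect to the standard normal law. Then $\xi$ has mean zero and variance one. Let $Z_v$ be independent standard normal variables, independent of $\xi$. At the root $o$ put $x_o=\sqrt\ell\,\xi$. At every other vertex $v$, with parent $v^-$, put $x_v=\theta x_{v^-}+Z_v$. The law $\mu$ of $x$ is a Markov random field on the tree. Let $\mu_0$ be the Gaussian law obtained by taking $\xi$ standard normal. Then $\frac12\le d\mu/d\mu_0\le\frac32$.

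\emph{The Poincar\'e inequality.} We first work under $\mu_0$. Define the matrix $B$ by $(By)_v=y_{v^-}$ and $(By)_o=0$. Then $\norm{\theta B}=\rho$, so $\Psi=(\Id-\theta B)^{-1}$ has norm at most $\ell$. Also $\abs{\Psi e_o}^2=\sum_{j\le h}\rho^{2j}\le\ell$. Since $x=\Psi(\sqrt\ell\,\xi e_o+\sum_{v\ne o}Z_ve_v)$, every linear function $f=\langle y,x\rangle$ has variance at most $2\ell^2\abs y^2$. The diagonal entries of the inverse covariance matrix are at most $2$, so $\norm{D_vf}_2^2\ge y_v^2/2$. Thus \eqref{PI} holds with $4\ell^2$ on the first Wiener chaos $\mathcal H$.

As in \cite{Am96}, this extends to all of $L^2(\mu_0)$. Let $\pi_v$ be the restriction of $Q_v$ to $\mathcal H$. Identify the $j$-th chaos with the symmetric tensors in $\mathcal H^{\otimes j}$. On it $Q_v$ acts as $\pi_v^{\otimes j}$, see \cite[Chapter 4]{Ja97}. For $f$ in the $j$-th chaos, $j\ge1$, we therefore have
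\[
\sum_v\norm{D_vf}_2^2\ge\sum_v\bigl\|\bigl((\Id-\pi_v)\otimes\Id^{\otimes(j-1)}\bigr)f\bigr\|^2\ge\frac{\norm f_2^2}{4\ell^2}.
\]
Summing over $j$ gives \eqref{PI} for $\mu_0$. Now $\Var(f)$ and $\norm{D_vf}_2^2$ are the squared distances from $f$ to the constants and to the functions not depending on $x_v$. Changing the measure therefore costs at most a factor $3$, which is the argument of Holley and Stroock. So $\mu$ satisfies \eqref{PI} with $\tau=12\ell^2$.

\emph{A linear statistic.} Let $Y$ be the sum of the spins at the leaves. Then $2^{-h/2}Y$ is the sum of $\rho^h\sqrt\ell\,\xi$ and an independent centred normal variable with variance $(1-\rho^{2h})/(1-\rho^2)$. Since $\ell/2\le(1-\rho^2)^{-1}\le\ell$, the variance of $2^{-h/2}Y$ lies in $[1,\ell]$. Hence $\tilde Y$ has the law of $\gamma\xi+\sqrt{1-\gamma^2}\,Z$, where $\rho^h\le\gamma\le1$ and $Z$ is independent of $\xi$. The formula $\E[\sin(sZ)\sin(tZ)]=e^{-(s^2+t^2)/2}\sinh(st)$ gives
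\[
\abs{\E\sin\tilde Y}=\frac{\sinh\gamma\,(\cosh\gamma-1)}{7e}\ge\frac{\gamma^3}{39}\ge\frac{e^{-6h/\ell}}{39}.
\]

\emph{Truncation.} Let $F$ be the sum over the leaves of $\max(-h,\min(x_v,h))$. Under $\mu_0$ a leaf spin has variance at most $2^{-h}\ell+2\le3$. Hence $\E(\abs{x_v}-h)_+^2\le18e^{-h^2/6}$ under $\mu$, and
\[
\norm{F-Y}_2\le2^h\sqrt{18}\,e^{-h^2/12}\le e^{-3h}/200
\]
for $h\ge h_0$. Therefore $\sigma\ge2^{h/2}-1$ and $\norm{\tilde F-\tilde Y}_2\le e^{-3h}/100\le e^{-6h/\ell}/100$. It follows that
\[
d_\W(\tilde F,Z)\ge\abs{\E\sin\tilde F}\ge e^{-6h/\ell}/70 .
\]
Finally, $\nabla^2F$ is diagonal, and $\eta(F)=4h^22^{h/2}/\sigma^2\le2^{-h/4}$ for $h\ge h_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
We have $\delta_v(F_n)\le2$, and the row sums of $\nabla^2F_n$ are at most $4$. Hence $\eta(F_n)\le8n^{-\epsilon}$, and the right-hand side of \eqref{mainbound} tends to zero.

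For the last assertion apply Theorem~\ref{optimal} with $\ell=\epsilon_0h$, where $0<\epsilon_0\le1$ is fixed, and consider $F/h$. Here $n=2^{h+1}-1$ and $\tau\le25\epsilon_0^2\log^2n$. For large $h$ the variance of $F/h$ exceeds $n^{3/4}$. The Wasserstein distance stays above $e^{-6/\epsilon_0}/70$. For variables of unit variance, this excludes convergence in distribution to $Z$.
\end{proof}

\subsection{Proofs from Section~\ref{apps}}
By Proposition~\ref{classes} we are in the graph case. Put $\pi_v(i)=\kappa_v(\{i\}\,|\,x)$ and $\omega_{ij}=\sum_v\E[\pi_v(i)\pi_v(j)]$. For $t\in\R^{q-1}$ we set $t_q=0$. The functional $\langle t,N\rangle$ has range $1$, and
\begin{equation}\label{dirichlet}
\sum_v\norm{D_v\langle t,N\rangle}_2^2=\sum_{1\le i<j\le q}\omega_{ij}(t_i-t_j)^2 .
\end{equation}

We shall use the standard fact that \eqref{PI} implies exponential concentration \cite{AS94}. If $\delta_v(U)\le b$ for all $v$, then
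\begin{equation}\label{conc}
\mu(U\le\E U-y)\le2\exp\bigl(-y/(b\sqrt{\tau n})\bigr),\qquad y>0 .
\end{equation}
Indeed, let $M(s)=\E e^{s(U-\E U)}$. Applying \eqref{PI} to $e^{sU/2}$ gives $M(s)\le M(s/2)^2+\frac14\tau ns^2b^2M(s)$. Iterating this from $s=-1/(b\sqrt{\tau n})$ gives $M(s)\le e^{2/3}\le2$.

\begin{proof}[Proof of Theorem~\ref{llt}]
The positive constants $C,c$ may change from line to line. Let $\chi(t)=\E e^{\mathrm i\langle t,N-\E N\rangle}$. For $t\ne0$ the functional $\langle t,N\rangle$ has $b\le2\abs t$ and $\kappa n\abs t^2\le\sigma^2\le4\tau n\abs t^2$. So \eqref{fr2} gives
\begin{equation}\label{small}
\bigl|\chi(t)-e^{-\langle t,\Sigma t\rangle/2}\bigr|\le C\sqrt n\,\abs t\,n^{-c}.
\end{equation}

For larger $t$ we condition on the complement of an independent set, as in \cite{DT77,JPSS22}. Join two spins $i\ne j$ if $\omega_{ij}\ge\kappa n/(\tau q^2)$. Apply \eqref{PI} and \eqref{dirichlet} with $t$ the indicator of a nonempty subset of $\{1,\dots,q-1\}$. This shows that some joined pair leaves the subset. Hence the resulting graph on $\{1,\dots,q\}$ is connected.

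Now let $t\in[-\pi,\pi]^{q-1}$. Follow a path from an index that maximizes $\abs{t_i}$ to the index $q$. Along it there is a joined pair $i,j$ with $1-\cos(t_i-t_j)\ge c\abs t^2$. Choose a layer $I$ for which $U=\sum_{v\in I}\pi_v(i)\pi_v(j)$ has mean at least $\omega_{ij}/(2\Delta)\ge cn$. Given the spins outside $I$, those in $I$ are independent. The squared modulus of the conditional characteristic function contributed by $v\in I$ is at most $1-2\pi_v(i)\pi_v(j)(1-\cos(t_i-t_j))$. Since $\delta_v(U)\le\Delta$ for all $v$, we conclude from \eqref{conc} that
\begin{equation}\label{large}
\abs{\chi(t)}\le\E e^{-c\abs t^2U}\le e^{-cn\abs t^2}+2e^{-c\sqrt n}.
\end{equation}

By Fourier inversion, the supremum in the theorem is at most the integral over $\R^{q-1}$ of $\abs{\chi(t)\mathbf 1_{[-\pi,\pi]^{q-1}}(t)-e^{-\langle t,\Sigma t\rangle/2}}$. By \eqref{small}, the region $\abs t\le n^{-1/2}\log n$ contributes at most $Cn^{-(q-1)/2-c}(\log n)^q$. By \eqref{large} and the lower bound on $\Sigma$, the rest contributes at most $Ce^{-c\log^2n}$.
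\end{proof}

\begin{proof}[Proof of Corollary~\ref{colour}]
For $q\ge11\Delta/6$ the Glauber dynamics for colourings has mixing time $O(n\log n)$ and modified logarithmic Sobolev constant of order at least $1/n$, with constants depending only on $\Delta$ and $q$ \cite{BCC22}. The latter implies \eqref{PI} with $\tau$ bounded.

Since $q\ge\Delta+2$, the law $\pi_v$ is uniform on at least two colours, so $\sum_{i\ne j}\pi_v(i)\pi_v(j)\ge\frac12$. By symmetry of the colours, $\omega_{ij}\ge n/(2q^2)$ for all $i\ne j$. Lemma~\ref{graph}(b) and \eqref{dirichlet} now give
\[
\langle t,\Sigma t\rangle\ge\frac{n\abs t^2}{2q^2(\Delta+1)},
\]
so Theorem~\ref{llt} applies. Finally, $\E N_i=n/q$, and all eigenvalues of $\Sigma$ are of order $n$. There are between $1$ and $2^q$ equitable size vectors, and each lies within bounded distance of $\E N$. For large $n$, each of them therefore has probability of order $n^{-(q-1)/2}$.
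\end{proof}

\end{document}
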